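\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newenvironment{proof}{\noindent\textbf{Proof.~}}{\hfill$\square$\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ox}{\otimes}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\title{Compositions of PPT maps through a four-dimensional system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi:M_m\to M_d$ and $\Psi:M_d\to M_n$ be channels whose Choi
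matrices have positive partial transpose (PPT). We ask how small the
intermediate dimension $d$ can be if $\Psi\circ\Phi$ is not entanglement
breaking. It is known that $d=2$ is impossible, and the recent
counterexample to the PPT-squared conjecture has $d=6$. We prove that
$d=4$ is possible. Our channels are invariant under transposition, and for
such channels $d=3$ is impossible, so their threshold is exactly four. For
general PPT channels only the qutrit remains undecided.

We also show that for $d\le5$ the product vectors in the kernel of a nonzero
composed state never form an unextendible set. Our example is certified
instead by the incidence geometry of points and planes in rational projective
three-space. Its outer dimensions $m$ and $n$ come from a compactness
argument and are not explicit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $\cH_A$ and $\cH_C$ be finite-dimensional complex Hilbert spaces and let
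$d\ge2$. By a {\em state} we mean a positive semidefinite operator, without
normalization. A bipartite state is {\em separable} if it is a sum of tensor
products of states, and {\em entangled} otherwise. We write states on
$\C^d\ox\cH_A$ and $\C^d\ox\cH_C$ in block form,
\begin{equation}
\rho=\sum_{i,j=1}^d\ket{i}\bra{j}\ox\rho_{ij},\qquad
\rho'=\sum_{i,j=1}^d\ket{i}\bra{j}\ox\rho'_{ij}.
\end{equation}
The partial transpose $\rho^\Gamma$ has the blocks $\rho_{ji}$ in place of
$\rho_{ij}$, and $\rho$ is {\em PPT} if $\rho^\Gamma\ge0$. We say that $\rho$
is {\em IPT} if it is invariant under the transposition of either factor.
This means that all of its blocks are real symmetric matrices. Every IPT
state is PPT.

Suppose that a station holds the two copies of $\C^d$ and projects them onto
the vector $\sum_i\ket{ii}$. The parties A and C are left with the state
\begin{equation}\label{eq:swap}
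\rho*\rho'=\sum_{i,j=1}^d\rho_{ij}\ox\rho'_{ij}.
\end{equation}
This is entanglement swapping, and it is also the composition of maps.
Indeed, let $\Phi:M_m\to M_d$ and $\Psi:M_d\to M_n$ have the Choi matrices
$\sum\rho_{ij}\ox\ket{i}\bra{j}$ and $\rho'$, where $m=\dim\cH_A$ and
$n=\dim\cH_C$. Then (\ref{eq:swap}) is the Choi matrix of $\Psi\circ\Phi$. A
map is called PPT or IPT if its Choi matrix is such a state. It is
{\em entanglement breaking} if its Choi matrix is separable \cite{hsr03}.

The PPT-squared conjecture of Christandl \cite{christandl12} asserted that
$\rho*\rho'$ is separable whenever $\rho$ and $\rho'$ are PPT. It holds for
$m=d=n=3$ \cite{cmw19,cyt19}. A version for real maps invariant under
transposition was proposed in \cite{cdpr23}. The conjecture was disproved by
OpenAI \cite{openai26}, with PPT maps $M_{10}\to M_6\to M_{10}$; see also the
account in \cite{dbh26}. Correia and Faisal \cite{cf26} then showed that no
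fixed number of IPT maps breaks entanglement in all dimensions.

We are concerned with the size of the station.

\begin{definition}\label{def:threshold}
Let $d_{\rm PPT}$ be the least $d$ such that $\rho*\rho'$ is entangled for
some PPT states $\rho,\rho'$, the spaces $\cH_A$ and $\cH_C$ being arbitrary.
Define $d_{\rm IPT}$ in the same way with IPT states.
\end{definition}

According to the survey of the problem in \cite[Sec.~I]{cf26}, the conjecture
holds for an intermediate qubit, there are partial results for an
intermediate qutrit, and dimension four is under study. Thus the known bounds
are $3\le d_{\rm PPT}\le6$.

Our main result, Theorem \ref{thm:main}, is a counterexample with $d=4$ in
which both maps are IPT channels. Together with Theorem \ref{thm:qutrit} it
gives
\begin{equation}
d_{\rm IPT}=4,\qquad d_{\rm PPT}\in\{3,4\}.
\end{equation}
We do not decide the qutrit case for general PPT maps. Nor do we bound $m$
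and $n$, so the conjecture for $m=d=n=4$ stays open. Our theorem does show
that a proof of that case would have to use the outer dimensions.

A standard way to prove that a PPT state is entangled is to find an
unextendible set of product vectors in its kernel
\cite{horodecki97,bdm99}. Proposition \ref{prop:kernel} shows that this is
impossible for a nonzero state $\rho*\rho'$ with $d\le5$. We therefore use
the kernel in a different way. Our state $\rho$ is a signed sum over points
$p$ of projective three-space, and $\rho'$ is a signed sum over planes
$\tau$. A term of $\rho*\rho'$ vanishes when $p$ lies on $\tau$. These
incidences produce many kernel vectors, and we classify the product vectors
orthogonal to all of them. Such product vectors exist, but they cannot
reproduce one small block of $\rho*\rho'$.

Two features of the construction have precedents. Positive forms made from
linearly dependent evaluations with weights of both signs were used by
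Blekherman \cite{blekherman12} in his work on sums of squares. Adding noise
to make a transposition-invariant matrix positive, while keeping prescribed
kernel vectors, is a step in the construction of \cite{cf26}.

The paper is arranged as follows.

Sec.~\ref{sec:prelim} fixes the geometric language and records two simple
facts about separability.

Sec.~\ref{sec:small} contains the restrictions that hold for small $d$.

Sec.~\ref{sec:stress} is purely geometric. It treats a linear and a bilinear
problem for functions on points and planes. Its main result is Theorem
\ref{thm:trichotomy}.

Sec.~\ref{sec:construction} constructs the two states and proves Theorem
\ref{thm:main}. Two algebraic lemmas needed there are proved in the Appendix.

Sec.~\ref{sec:open} lists some open problems.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Projective geometry}

For $p,\tau\in\C^4$ put $\ip{p}{\tau}=\sum_ip_i\tau_i$. Let $\cP$ and $\cT$
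be two sets, each containing exactly one nonzero vector from every
one-dimensional subspace of $\Q^4$. The elements of $\cP$ are called
{\em points}. The elements of $\cT$ are called {\em planes}, and $\tau$ also
denotes the subspace $\{p\in\Q^4:\ip{p}{\tau}=0\}$. A {\em flag} is a pair
$(p,\tau)$ with $\ip{p}{\tau}=0$. A {\em line} is a two-dimensional subspace
$\ell\subset\Q^4$. The planes containing $\ell$ form the {\em pencil}
$\ell^\perp$. Every statement about these objects has a dual, in which points
and planes are interchanged.

We choose the representatives so that they include
\begin{equation}\label{eq:core}
p_s=(1,s,s^2,s^3)\in\cP,\qquad \tau_t=(t^3,3t^2,3t,1)\in\cT,
\qquad s,t=1,\ldots,11.
\end{equation}
No three of the $p_s$ are collinear, and no three of the $\tau_t$ lie in a
pencil. We set
\begin{equation}
h_{st}=\ip{p_s}{\tau_t}=(s+t)^3.
\end{equation}
All minors of the matrix $[h_{st}^{-1}]$ are positive. This follows from the
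formula $h_{st}^{-1}=\frac12\int_0^\infty e^{-su}e^{-tu}u^2du$, the integral
form of the Cauchy--Binet formula, and the strict sign regularity of the
kernel $e^{-su}$ \cite{karlin68}.

A function $\alpha$ from $\cP$ to a complex vector space is always extended
to $\Q^4$ by $\alpha(\lambda p)=\lambda\alpha(p)$, $\lambda\in\Q$. The same
convention applies to functions on $\cT$. We say that $\alpha$ is
{\em linear on} a subspace $U$ if it is additive on $U$. This holds if and
only if $\alpha$ is linear on every line in $U$.

\begin{lemma}\label{le:glue}
(i) If $\alpha$ is linear on each of three coplanar lines without a common
point, then it agrees with a linear function on their union.

(ii) Let $\cS$ be a set of planes not contained in a pencil. Suppose that a
linear function is given on each plane of $\cS$, and that any two of these
functions agree where both are defined. Then they are all restrictions of one
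linear function on $\Q^4$.

(iii) Let $\ell$ be a line. If $\alpha(p+q)=\alpha(p)+\alpha(q)$ whenever
$p,q,p+q\notin\ell$, then $\alpha$ agrees with a linear function outside
$\ell$.
\end{lemma}

\begin{proof}
(i) The three vertices of the triangle form a basis of its plane. Take the
linear function that agrees with $\alpha$ at the vertices.

(ii) Choose linearly independent $\tau,\tau',\tau''\in\cS$. There is a linear
function $\alpha_0$ extending the functions on $\tau$ and $\tau'$. A plane
outside the pencil of $\tau$ and $\tau'$ is spanned by its intersections with
these two planes. Hence $\alpha_0$ is correct on all such planes of $\cS$,
and in particular on $\tau''$. Any remaining plane of $\cS$ is spanned by its
intersections with $\tau$ and $\tau''$.

(iii) For $z\in\Q^4$ put $\alpha_0(z)=\alpha(u+z)-\alpha(u)$, where
$u,u+z\notin\ell$. Two choices $u,u'$ with $u-u'\notin\ell$ give the same
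value, because both terms change by $\alpha(u-u')$. Any two choices can be
compared with a third in this way, so $\alpha_0$ is well defined. Choosing
$u$ with $u,u+z,u+z+z'\notin\ell$ shows that $\alpha_0$ is additive. Finally,
$\alpha_0(z)=\alpha(z)$ for $z\notin\ell$.
\end{proof}

The next lemma is the classical construction of the M\"obius net \cite{vy10}.

\begin{lemma}\label{le:net}
Let a family of subspaces of $\Q^4$ be closed under sums and intersections.
If it contains the points $e_1,\ldots,e_4$ and $e_1+\cdots+e_4$, then it
contains every point.
\end{lemma}

\begin{proof}
The planes $x_i=0$ and $x_i=x_j$ are sums of the given points. Suppose that,
for some integer $c$, the family contains all the planes $x_i=cx_j$ with
$i\ne j$. Then it contains the points $(1,c,0,0)$, $(1,c,1,0)$ and
$(0,1,1,0)$. Join the third point to each of the first two, and intersect the
resulting lines with $x_3=x_1$ and $x_3=0$, respectively. We get
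$(1,c+1,1,0)$ and $(1,c-1,0,0)$. Adding $e_3$ and $e_4$ gives the planes
$x_2=(c\pm1)x_1$.

By symmetry and induction, the family contains the planes $x_i=cx_j$ for all
integers $c$. So it contains $(a,b,1,0)$ for all integers $a,b$, and hence the
planes $bx_1=ax_2$. The same holds for every pair of coordinates, and every
point is an intersection of such planes.
\end{proof}

\subsection{Quantum information}

The separable states form a closed cone. An invertible local operator on
$\cH_A$ or $\cH_C$ does not affect the separability of $\rho*\rho'$. So, when
proving separability, we may first add a small multiple of the identity to
$\rho$ and $\rho'$, and then normalize one diagonal block of each to the
identity.

\begin{lemma}\label{le:basic}
(i) The operator $\rho*\rho'$ is a state. It is separable if $\rho$ or
$\rho'$ is separable.

(ii) $(d=2)$ A state with $\rho_{12}=\rho_{21}$ is separable.
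\end{lemma}

\begin{proof}
(i) The operator $\rho*\rho'$ is a compression of $\rho\ox\rho'$. If
$\rho'=\ket{z}\bra{z}\ox\omega$, then
$\rho*\rho'=(\sum z_i\bar z_j\rho_{ij})\ox\omega$ is a product state. The
assertion follows by linearity and symmetry.

(ii) This is proved in \cite{kckl00}.
\end{proof}

\section{Small intermediate systems}
\label{sec:small}

The following proposition is the known qubit case. Theorem \ref{thm:qutrit}
may overlap with the partial qutrit results mentioned in \cite{cf26}, and we
claim no priority for it. We include both proofs because they are short and
show that our main theorem is sharp for IPT maps.

\begin{proposition}\label{prop:qubit}
$(d=2)$ If $\rho$ and $\rho'$ are PPT, then $\rho*\rho'$ is separable.
\end{proposition}

\begin{proof}
We may assume that $\rho_{11}=I$ and $\rho'_{22}=I$. Write $\rho_{12}=P+iQ$
and $\rho'_{12}=P'-iQ'$ with $P,Q,P',Q'$ Hermitian. Averaging the Schur
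complements of $\rho$ and $\rho^\Gamma$ gives $D:=\rho_{22}-P^2-Q^2\ge0$.
Similarly $D':=\rho'_{11}-P'^2-Q'^2\ge0$. Now
\begin{equation}
\rho*\rho'=(P\ox I+I\ox P')^2+(Q\ox I+I\ox Q')^2+D\ox I+I\ox D',
\end{equation}
and each summand is a state that is diagonal in a product basis.
\end{proof}

\begin{theorem}\label{thm:qutrit}
$(d=3)$ Let $\rho$ and $\rho'$ be PPT states, one of which equals its partial
transpose. Then $\rho*\rho'$ is separable.
\end{theorem}

\begin{proof}
Say $\rho'=\rho'^{\,\Gamma}$. Replacing $\rho$ by $(\rho+\rho^\Gamma)/2$ does
not change $\rho*\rho'$. So we may assume that all blocks of both states are
Hermitian, and also that $\rho_{11}=I$ and $\rho'_{22}=I$. Put
$K_i=\rho_{1i}$ and $L_i=\rho'_{2i}$. Then
\begin{equation}
\rho=[K_iK_j]+\Delta,\qquad \rho'=[L_iL_j]+\Delta',
\end{equation}
where the Schur complements $\Delta,\Delta'\ge0$ are supported on the indices
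$\{2,3\}$ and $\{1,3\}$, respectively. Therefore
\begin{equation}
\rho*\rho'=Z^2+\Delta*\rho'+[K_iK_j]*\Delta',\qquad
Z=I\ox L_1+K_2\ox I+K_3\ox L_3.
\end{equation}
The second summand involves only the compression of $\rho'$ to $\{2,3\}$. The
third involves only the compression of $[K_iK_j]$ to $\{1,3\}$, whose
off-diagonal block is the Hermitian operator $K_3$. Both summands are
separable by Lemma \ref{le:basic}.

Choose an orthonormal eigenbasis of $K_3$. For each of its vectors $\ket{a}$,
with eigenvalue $\lambda$, choose an orthonormal eigenbasis of
$L_1+\lambda L_3$. If $\ket{b}$ belongs to the latter basis and has eigenvalue
$\mu$, then $Z\ket{a,b}=(K_2+\mu)\ket{a}\ox\ket{b}$. The vectors $\ket{a,b}$
form an orthonormal basis, so $Z^2=\sum Z\ket{a,b}\bra{a,b}Z$ is separable.
\end{proof}

The next result is not needed later. It explains why our example has to be
certified by more than the product vectors in its kernel.

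\begin{proposition}\label{prop:kernel}
$(d\le5)$ Let $\rho$ and $\rho'$ be PPT and let $\sigma=\rho*\rho'\ne0$. Then
some nonzero product vector is orthogonal to all product vectors in
$\ker\sigma$.
\end{proposition}

\begin{proof}
Suppose not. Choose finitely many product vectors
$\ket{u_i,x_i}\in\ker\sigma$, $i\in I$, which span the same subspace as all
the product vectors in $\ker\sigma$. For every partition $I=I_1\cup I_2$,
either the $u_i$ with $i\in I_1$ span $\cH_A$, or the $x_i$ with $i\in I_2$
span $\cH_C$.

Let $G(u,u')$ be the $d\times d$ matrix $[\bra{u}\rho_{jk}\ket{u'}]$, and
define $G'(x,x')$ from $\rho'$ in the same way. The range of $G(u,u')$ lies in
that of $G(u,u)$ because $\rho\ge0$. It lies in that of $G(u',u')$ because
$\rho^\Gamma\ge0$. The same is true of $G'$. Let $U_i$ be the range of
$G(u_i,u_i)$. As $\ket{u_i,x_i}\in\ker\sigma$, the range of $G'(x_i,x_i)$
annihilates $U_i$ under the bilinear dot product. As $\sigma\ne0$, there are
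vectors $\xi=G(a,a)z$ and $\eta=G'(c,c)z'$ with $\xi\cdot\eta\ne0$.

We shall replace the arguments $a,a$ by vectors $u_i$ and the arguments $c,c$
by vectors $x_i$, one at a time, keeping $\xi\cdot\eta\ne0$. We also keep
subspaces $Y\subseteq X\subseteq\C^d$, initially $0$ and $\C^d$. The space $X$
is the intersection of the $U_i$ used in $\xi$, and $Y$ is contained in the
sum of the $U_i$ used in $\eta$. Thus $\xi\in X$ and $\eta$ annihilates $Y$,
so $X\ne Y$.

Let $l$ and $r$ be the numbers of arguments $a$ and $c$ not yet replaced. We
maintain the inequality
\begin{equation}\label{eq:binom}
\dim X/Y<\binom{l+r}{l},
\end{equation}
which holds at the start because $d<6$. Suppose that $l,r\ge1$. Let $I_1$ be
the set of $i$ for which the image of $U_i\cap X$ in $X/Y$ has dimension less
than $\binom{l+r-1}{l-1}$, and let $I_2=I\setminus I_1$.

If the $u_i$, $i\in I_1$, span $\cH_A$, expand one argument $a$ in these
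vectors. Some term keeps $\xi\cdot\eta\ne0$. For its index $i$, replace
$(X,Y)$ by $(X\cap U_i,Y\cap U_i)$. Otherwise expand one argument $c$ in the
$x_i$, $i\in I_2$, choose a term in the same way, and replace $Y$ by
$Y+(U_i\cap X)$. In both cases (\ref{eq:binom}) persists, in the second case
by Pascal's rule. Eventually $l=0$ or $r=0$, and (\ref{eq:binom}) gives
$X=Y$, a contradiction.
\end{proof}

\section{Stresses on points and planes}
\label{sec:stress}

By an {\em array} we mean a finitely supported real function on
$\cP\times\cT$.

\begin{definition}\label{def:stress}
An array $Y$ is {\em balanced} if
\begin{equation}\label{eq:balanced}
\sum_{p}Y(p,\tau)\,p=0\ \mbox{ for all }\tau,\qquad
\sum_{\tau}Y(p,\tau)\,\tau=0\ \mbox{ for all }p.
\end{equation}
A {\em stress} is a balanced array supported on flags.
\end{definition}

The word is borrowed from rigidity theory. Denote by $\partial Y$ the
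collection of all the sums in (\ref{eq:balanced}). The complex linear
functionals of $\partial Y$ are exactly the expressions
$\sum Y(p,\tau)N(p,\tau)$ with
\begin{equation}\label{eq:N}
N(p,\tau)=\ip{x(p)}{\tau}+\ip{p}{y(\tau)},
\end{equation}
where $x:\cP\to\C^4$ and $y:\cT\to\C^4$ are arbitrary functions. In
particular, a function on the flags annihilates all stresses if and only if it
is the restriction of a function (\ref{eq:N}). For vector-valued functions we
apply this statement, and Lemma \ref{le:linear} below, to each coordinate.

\subsection{The linear problem}

\begin{lemma}\label{le:linear}
Let $L$ be a pencil or the empty set. Suppose that the function (\ref{eq:N})
vanishes on all flags $(p,\tau)$ with $\tau\notin L$. Then there are scalars
$\varphi(p)$ and $\psi(\tau)$ such that
\begin{equation}\label{eq:trivial}
N(p,\tau)=\ip{p}{\tau}\bigl(\varphi(p)+\psi(\tau)\bigr)
\end{equation}
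for all $p\in\cP$ and all $\tau\in\cT\setminus L$.
\end{lemma}

\begin{proof}
We claim that, for every line $\ell$ and every $\tau\in\ell^\perp$, the
function $p\mapsto\ip{x(p)}{\tau}$ is linear on $\ell$. If $\tau\notin L$,
then this function equals $-\ip{p}{y(\tau)}$ on $\ell$. If $\ell^\perp\ne L$,
then $\ell^\perp$ is spanned by planes outside $L$, and the claim follows by
linearity in $\tau$. Finally let $\ell^\perp=L$. We already know that the
function is linear on all the other lines of $\tau$. Through any three points
of $\ell$ we can draw three such lines without a common point, and Lemma
\ref{le:glue}(i) proves the claim.

It follows that
\begin{equation}\label{eq:xadd}
x(p+q)-x(p)-x(q)\in\C p+\C q\qquad(p,q\in\Q^4).
\end{equation}
For a complex $4\times4$ matrix $B$, we may replace $x(p)$ by $x(p)-Bp$ and
$y(\tau)$ by $y(\tau)+B^T\tau$ without changing $N$. Take
$Be_i=x(e_i)+c_ie_i$. For suitable $c_i$ we then have $x(p)\in\C p$ at all
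five points of Lemma \ref{le:net}.

Consider the subspaces $U\subseteq\Q^4$ which $x$ maps into the complex span
of $U$. Their family is closed under intersections and, by (\ref{eq:xadd}),
under sums. Lemma \ref{le:net} shows that $x(p)=\varphi(p)p$ for every point
$p$. If $\tau\notin L$, then $\ip{p}{y(\tau)}=0$ for all $p$ on $\tau$. Hence
$y(\tau)=\psi(\tau)\tau$, and (\ref{eq:trivial}) follows.
\end{proof}

\begin{corollary}\label{cor:complete}
Let $u=[u_{st}]$ be a real $11\times11$ matrix whose row and column sums are
zero. There is a balanced array $Y_u$ such that
$Y_u(p_s,\tau_t)=u_{st}/h_{st}$, and such that $Y_u$ vanishes at all other
pairs which are not flags. It can be chosen to depend linearly on $u$.
\end{corollary}

\begin{proof}
Let $Y^0$ have the prescribed values at the pairs $(p_s,\tau_t)$ and vanish
elsewhere. We need an array $Y^1$, supported on flags, with
$\partial Y^1=-\partial Y^0$. It exists provided that $\sum Y^0N=0$ for every
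function (\ref{eq:N}) vanishing on all flags. By Lemma \ref{le:linear}, this
sum equals $\sum u_{st}(\varphi(p_s)+\psi(\tau_t))$, which is zero. To obtain
linear dependence, choose $Y_u$ for the matrices $u$ in a basis.
\end{proof}

\subsection{The bilinear problem}

Let $V$ be a complex vector space. We say that a pair of functions
$\alpha:\cP\to V$ and $\gamma:\cT\to V$ {\em annihilates} an array $Y$ if
\begin{equation}\label{eq:annih}
\sum_{p,\tau}Y(p,\tau)\,\alpha(p)\ox\gamma(\tau)=0.
\end{equation}
If $Y$ is balanced, the sum does not change when we add a linear function to
$\alpha$ or to $\gamma$.

\begin{theorem}\label{thm:trichotomy}
Suppose that $(\alpha,\gamma)$ annihilates all stresses. Then, after
subtracting suitable linear functions from $\alpha$ and $\gamma$, one of the
following holds.

(i) $\alpha(p)\ox\gamma(\tau)=0$ for every flag $(p,\tau)$.

(ii) $\gamma$ vanishes outside a pencil.

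(iii) $\alpha$ vanishes outside a line.
\end{theorem}

\begin{proof}
Take a linear relation among three points of a line $\ell$ and a linear
relation among three planes of $\ell^\perp$. Their tensor product is a stress.
Applying (\ref{eq:annih}) to all such stresses, we find that
\begin{equation}\label{eq:dichotomy}
\mbox{for every line }\ell,\ \ \alpha\mbox{ is linear on }\ell\ \ \mbox{or}\ \
\gamma\mbox{ is linear on }\ell^\perp.
\end{equation}
Call a line {\em bad} if $\alpha$ is not linear on it. Let $\cS$ be the set of
planes on which $\alpha$ agrees with a linear function at all points with at
most one exception.

Our first claim is the following. Let $\pi_1,\pi_2,\pi_3$ be distinct planes
through a line $\ell$, and suppose that $\gamma$ does not respect the linear
relation among them. Then some $\pi_k$ belongs to $\cS$.

By (\ref{eq:dichotomy}), the line $\ell$ is not bad. Fix a point $p$ of
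$\ell$, and assume that each $\pi_k$ contains at least two bad lines through
$p$. Choose such lines $\ell_1\subset\pi_1$ and $\ell_2\subset\pi_2$. Their
span does not contain $\ell$, so it meets $\pi_3$ in a line. We can therefore
choose a bad line $\ell_3\subset\pi_3$ through $p$ outside this span. In the
projective plane of all planes through $p$, the pencils $\ell_k^\perp$ are
then three lines without a common point. By (\ref{eq:dichotomy}), $\gamma$ is
linear on each of them. By the dual of Lemma \ref{le:glue}(i), $\gamma$ agrees
with a linear function on their union. This union contains
$\pi_1,\pi_2,\pi_3$, which is a contradiction.

Thus for each point $p$ of $\ell$, some $\pi_k$ contains at most one bad line
through $p$. Among any four points of $\ell$ there are two, say $p$ and $q$,
with the same $k$. Fix $r\in\pi_k\setminus\ell$ and put
\begin{equation}
\beta(a,b)=\alpha(r+ap+bq)-a\,\alpha(p)-b\,\alpha(q),\qquad a,b\in\Q.
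\end{equation}
The function $\beta$ is independent of $a$ for all $b$ except possibly one
value $b_0$. It is independent of $b$ for all $a$ except possibly one value
$a_0$. Hence it is constant outside $(a_0,b_0)$. As $\alpha$ is linear on
$\ell$, this gives $\pi_k\in\cS$ and proves the first claim.

If $\cS$ is contained in a pencil, then the first claim and the dual of Lemma
\ref{le:glue}(iii) give (ii). Assume that it is not. Each plane of $\cS$
carries a linear function as in the definition of $\cS$. Any two of these
functions agree at infinitely many points of the common line, and so on the
whole line. By Lemma \ref{le:glue}(ii), we can subtract a linear function from
$\alpha$ so that each plane of $\cS$ contains at most one point of the set
$Z=\{p\in\cP:\alpha(p)\ne0\}$. If $Z$ is contained in a line, then (iii)
holds. Assume that it is not.

Our second claim is that, for $z\in Z$, the function $\gamma$ is linear on the
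space $z^\perp$ of planes through $z$. It suffices to show that it is linear
on $\ell^\perp$ for each line $\ell$ through $z$. If $\ell$ lies in a plane of
$\cS$, then $\alpha$ vanishes at all points of $\ell$ except $z$. So $\ell$ is
bad and (\ref{eq:dichotomy}) applies. Otherwise $\ell^\perp$ contains no plane
of $\cS$, and the first claim applies.

Since $Z$ is not contained in a line, the dual of Lemma \ref{le:glue}(ii)
gives one linear function that agrees with $\gamma$ on all the spaces
$z^\perp$, $z\in Z$. After subtracting it we have (i).
\end{proof}

The three-by-three stresses used in this proof need a line with many points on
it and many planes through it. There is no such object in a projective plane.
This is where the condition $d\ge4$ enters.

\section{Construction of the states}
\label{sec:construction}

In the first subsection we find a signed sum of quadratic forms that reduces
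to a single square, and we derive an obstruction from it. In the second we
turn these data into states.

\subsection{A square written as a signed sum}

Let $F$ be the space of real polynomials of degree at most $16$, and let
$\nu(f)=f(0)$. For $s=1,\ldots,11$ let $E_s=\R[x]/(x-s)^3$, and denote by
$f_s$ the class of a polynomial $f$ in $E_s$. By Hermite interpolation, the
map $f\mapsto(f_s)$ is an isomorphism from the polynomials of degree at most
$32$ onto $E=\bigoplus E_s$. Hence there are linear functionals $\lambda_s$ on
$E_s$ with $g(0)=\sum\lambda_s(g_s)$ whenever $\deg g\le32$. The real
quadratic forms $w_s(z)=\lambda_s(z^2)$ on $E_s$ then satisfy
\begin{equation}\label{eq:square}
\sum_{s=1}^{11}w_s(f_s)=\nu(f)^2,\qquad f\in F.
\end{equation}

Regard $F$ as a subspace of $E$ and put $H=E/F$. A nonzero element of $F$
cannot have triple zeros at ten points. So each $E_s$ embeds in $H$, and we
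identify it with its image. With this identification,
\begin{equation}\label{eq:F}
\Bigl\{(z_s):z_s\in E_s,\ \sum_sz_s=0\mbox{ in }H\Bigr\}=\{(f_s):f\in F\}.
\end{equation}
We fix Euclidean norms on $F$ and $H$.

Let $\mathcal B$ be the space of complex-valued bilinear forms on $F\times F$.
We also view its elements as functionals on $F\ox F$. Let
$\cW_0\subset\mathcal B$ consist of the forms of the following three types.

(a) The forms
\begin{equation}\label{eq:twisted}
X(f,g)=\sum_{s,t=1}^{11}\frac{a_s(f_s)\,c_t(g_t)}{h_{st}},
\end{equation}
where $a_s$ and $c_t$ are complex linear functionals on $E_s$ and $E_t$.

(b) The forms for which there are two indices $t,t'$ such that
$X(\cdot,g)=0$ whenever $g_t=g_{t'}=0$.

(c) The transposes of the forms of type (b).

\begin{lemma}\label{le:core}
The form $\nu\ox\nu$ is not in the closure of $\cW_0$.
\end{lemma}

\begin{proof}
For a set $J$ of at most five indices, put $f_J=\prod_{s\in J}(x-s)^3$. This
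polynomial belongs to $F$, its classes in the $E_s$ with $s\in J$ are zero,
and $\nu(f_J)\ne0$. The forms of types (b) and (c) make up finitely many
linear subspaces. The polynomials $f_J$ with $|J|=2$ show that none of them
contains $\nu\ox\nu$.

Let $X$ be given by (\ref{eq:twisted}). Write $a_s=d_s\hat a_s$ and
$c_t=d'_t\hat c_t$, where $\hat a_s,\hat c_t$ have norm one and
$d_s,d'_t\ge0$. In an orthonormal basis of $F$, the matrix of $X$ is
$AMC^T$. Here $M=[d_sd'_t/h_{st}]$, and the eleven columns of $A$ and of $C$
represent the functionals $f\mapsto\hat a_s(f_s)$ and
$g\mapsto\hat c_t(g_t)$. Denote by $\mathsf s_j$ the $j$th largest singular
value.

By Lemma \ref{le:wronskian}, the matrices $A$ and $C$ have rank at least nine.
By compactness, $\mathsf s_9(A)\ge\delta$ and $\mathsf s_9(C)\ge\delta$ for an
absolute constant $\delta>0$. Thus $A$ and $C$ are bounded below by $\delta$
on subspaces of codimension two. The max-min formula for singular values
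gives
\begin{equation}
\mathsf s_2(X)\ge\delta\,\mathsf s_4(MC^T)\ge\delta^2\,\mathsf s_6(M).
\end{equation}
Let $d_*$ and $d'_*$ be the sixth largest of the $d_s$ and of the $d'_t$.
Consider the $6\times6$ submatrix of $M$ belonging to the six largest $d_s$
and the six largest $d'_t$. All minors of $[h_{st}^{-1}]$ are nonzero, so this
submatrix shows that $\mathsf s_6(M)\ge\delta'd_*d'_*$ for an absolute
constant $\delta'>0$.

Now let $J$ and $J'$ index the five largest $d_s$ and the five largest
$d'_t$. Only the terms with $s\notin J$ and $t\notin J'$ contribute to
$X(f_J,f_{J'})$. Hence, with absolute constants $K_1$ and $K_2$,
\begin{equation}\label{eq:coreineq}
|X(f_J,f_{J'})|\le K_1d_*d'_*\le K_2\,\mathsf s_2(X).
\end{equation}
Suppose that a sequence of such forms tends to $\nu\ox\nu$. By passing to a
subsequence, we may assume that $J$ and $J'$ are fixed. The right side of
(\ref{eq:coreineq}) tends to zero, since $\nu\ox\nu$ has rank one. The left
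side tends to $|\nu(f_J)\nu(f_{J'})|\ne0$. This is a contradiction.
\end{proof}

For $f,g\in F$, the matrix $[f_s\ox g_t]$ has entries in $H\ox H$. By
(\ref{eq:F}), its row and column sums are zero. Applying Corollary
\ref{cor:complete} to each coordinate, we obtain a balanced array $Y_{f\ox g}$
with values in $H\ox H$ such that
\begin{equation}\label{eq:Yfg}
Y_{f\ox g}(p_s,\tau_t)=\frac{f_s\ox g_t}{h_{st}}.
\end{equation}
It vanishes at all other pairs which are not flags. We extend it linearly to
$Y_v$ for $v\in F\ox F$. All these arrays are supported in one finite set.

Let $V$ be the space of complex linear functionals on $H$. For
$\alpha:\cP\to V$ and $\gamma:\cT\to V$, define
$X_{\alpha,\gamma}\in\mathcal B$ by
\begin{equation}\label{eq:X}
X_{\alpha,\gamma}(v)=\sum_{p,\tau}
\bigl(\alpha(p)\ox\gamma(\tau)\bigr)\bigl(Y_v(p,\tau)\bigr).
\end{equation}

\begin{proposition}\label{prop:finite}
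There exist a homogeneous polynomial $P$ on $\mathcal B$ with
$P(\nu\ox\nu)\ne0$, and finitely many stresses $Y^{(1)},\ldots,Y^{(r)}$, with
the following property. If $(\alpha,\gamma)$ annihilates
$Y^{(1)},\ldots,Y^{(r)}$, then $P(X_{\alpha,\gamma})=0$.
\end{proposition}

\begin{proof}
The set $\cW_0$ is a cone, and it is a finite union of images of polynomial
maps. So its Euclidean closure equals its Zariski closure
\cite[Theorem (2.33)]{mumford76}. By Lemma \ref{le:core}, some homogeneous
polynomial $P$ vanishes on $\cW_0$ but not at $\nu\ox\nu$.

We claim that $X=X_{\alpha,\gamma}$ belongs to $\cW_0$ if $(\alpha,\gamma)$
annihilates all stresses. Subtracting linear functions changes neither this
hypothesis nor $X$. So we may assume that one of the cases of Theorem
\ref{thm:trichotomy} holds. There is a function $N$ of the form (\ref{eq:N}),
with values in $V\ox V$, which agrees with $\alpha\ox\gamma$ on all flags.
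Since $N$ annihilates balanced arrays, we can subtract it in (\ref{eq:X}).
The flags then contribute nothing, and (\ref{eq:Yfg}) gives
\begin{equation}\label{eq:Xcore}
X(f,g)=\sum_{s,t}\frac{1}{h_{st}}
\bigl(\alpha(p_s)\ox\gamma(\tau_t)-N(p_s,\tau_t)\bigr)(f_s\ox g_t).
\end{equation}

In case (i), the function $N$ vanishes on all flags. By Lemma
\ref{le:linear}, its contribution to (\ref{eq:Xcore}) is, up to sign,
\begin{equation}\label{eq:Nzero}
\sum_{s,t}\bigl(\varphi(p_s)+\psi(\tau_t)\bigr)(f_s\ox g_t).
\end{equation}
This sum is zero because $\sum f_s=\sum g_t=0$ in $H$. Hence $X$ is of type
(a).

In case (ii), the function $\gamma$ vanishes outside a pencil $L$, which
contains at most two of the $\tau_t$. Let $g\in F$ satisfy $g_t=0$ whenever
$\tau_t\in L$. Then the terms of (\ref{eq:Xcore}) containing $\gamma$ vanish.
By Lemma \ref{le:linear}, the other terms again add up to (\ref{eq:Nzero}) up
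to sign, where we put $\psi=0$ on $L$. So $X(\cdot,g)=0$, and $X$ is of type
(b). Dually, in case (iii) it is of type (c). The claim is proved.

The coordinates of all the $\alpha(p)$ and $\gamma(\tau)$ are countably many
complex variables. The stresses form a vector space of countable dimension, so
they impose countably many polynomial equations on these variables. By the
claim, the polynomial $P(X_{\alpha,\gamma})$ vanishes on their common zero
set. Lemma \ref{le:nullstellensatz} shows that finitely many of the equations
suffice.
\end{proof}

\subsection{The two states}

\begin{theorem}\label{thm:main}
$(d=4)$ There exist IPT states $\rho$ and $\rho'$ such that $\rho*\rho'$ is
entangled. Moreover, for some $m$ and $n$ there exist IPT channels
$\Phi:M_m\to M_4$ and $\Psi:M_4\to M_n$, with positive definite Choi matrices,
such that $\Psi\circ\Phi$ is not entanglement breaking.
\end{theorem}

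\begin{proof}
We begin by fixing a parameter $\varepsilon$. Let $P$ and the $Y^{(i)}$ be as
in Proposition \ref{prop:finite}. Let $v_0=1\ox1\in F\ox F$, and let
$v_1,\ldots,v_k$ be a basis of the kernel of $\nu\ox\nu$. A form that vanishes
at $v_1,\ldots,v_k$ is a multiple of $\nu\ox\nu$, and $P$ does not vanish at
any nonzero multiple. By compactness and homogeneity, there is a constant $K$
such that
\begin{equation}\label{eq:witness}
|X(v_0)|^2\le K\sum_{j=1}^k|X(v_j)|^2\qquad\mbox{whenever }P(X)=0.
\end{equation}
Define the quadratic form $b_\varepsilon(f)=\nu(f)^2+\varepsilon\sum_s|f_s|^2$
on $F$. Let $B_\varepsilon=b_\varepsilon\ox b_\varepsilon$ be the
corresponding form on $F\ox F$. We have $B_0(v_0)=1$ and $B_0(v_j)=0$ for
$j\ge1$. So we can fix $\varepsilon>0$ such that
\begin{equation}\label{eq:violate}
B_\varepsilon(v_0)>K\sum_{j=1}^kB_\varepsilon(v_j).
\end{equation}

Next we define the states. Choose finite sets $S\subset\cP$ and
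$T\subset\cT$, containing all the $p_s$ and $\tau_t$, such that $S\times T$
contains the supports of all the arrays $Y^{(i)}$ and $Y_v$. Let $\cH_A$ and
$\cH_C$ be the complexifications of the real Euclidean spaces
\begin{equation}
\mathcal A=\Bigl\{a:S\to H\ \Big|\ \sum_{p\in S}p\ox a(p)=0\Bigr\},\qquad
\mathcal C=\Bigl\{c:T\to H\ \Big|\ \sum_{\tau\in T}\tau\ox c(\tau)=0\Bigr\}.
\end{equation}
Then $\mathcal A\ox\mathcal C$ is the space of balanced arrays with values in
$H\ox H$ that are supported in $S\times T$.

Let $\Pi_s$ be the orthogonal projection of $H$ onto $E_s$, and let $W>0$.
Define quadratic forms on $H$ by
\begin{equation}
Q_{p_s}(z)=w_s(\Pi_sz)+\varepsilon|\Pi_sz|^2+W|z-\Pi_sz|^2,
\end{equation}
and by $Q_p(z)=W|z|^2$ for all the other $p\in S$. Let $R_p$ be the real
symmetric operator on $\mathcal A$ with $\bra{a}R_p\ket{a}=Q_p(a(p))$. Define
$Q'_\tau$ and $R'_\tau$ for $\tau\in T$ by the same formulas, with $\tau_s$ in
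place of $p_s$. We set
\begin{equation}\label{eq:states}
\rho=\sum_{p\in S}\ket{p}\bra{p}\ox R_p,\qquad
\rho'=\sum_{\tau\in T}\ket{\tau}\bra{\tau}\ox R'_\tau.
\end{equation}
All blocks of these operators are real symmetric matrices.

We claim that $\rho,\rho'\ge0$ for large $W$. As $\rho$ is real and symmetric,
it suffices to test real vectors $u=\sum_ie_i\ox a^i$ with
$a^i\in\mathcal A$. Put $z_p=\sum_ip_ia^i(p)$. Then
\begin{equation}
\bra{u}\rho\ket{u}=\sum_{p\in S}Q_p(z_p),\qquad \sum_{p\in S}z_p=0,
\end{equation}
where the second equation follows from the definition of $\mathcal A$. On the
space of all families $(z_p)$ with zero sum, the form $\sum Q_p(z_p)$ equals
$q_0+Wq_1$, where $q_0$ and $q_1$ do not depend on $W$ and $q_1\ge0$.

By (\ref{eq:F}), the kernel of $q_1$ consists of the families with
$z_{p_s}=f_s$ for some $f\in F$ and $z_p=0$ at the other points. By
(\ref{eq:square}), the value of $q_0$ at such a family is $b_\varepsilon(f)$.
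So $q_0$ is positive definite on the kernel of $q_1$, and therefore $q_0+Wq_1$
is positive definite for large $W$. The same argument applies to $\rho'$. We
fix such a $W$. Then $\rho$ and $\rho'$ are IPT states.

From (\ref{eq:swap}) and (\ref{eq:states}) we obtain
\begin{equation}
\sigma:=\rho*\rho'=\sum_{p\in S,\,\tau\in T}\ip{p}{\tau}^2\,R_p\ox R'_\tau.
\end{equation}
Thus, for $Y\in\mathcal A\ox\mathcal C$,
\begin{equation}\label{eq:sigmaY}
\bra{Y}\sigma\ket{Y}=\sum_{p,\tau}\ip{p}{\tau}^2\,
(Q_p\ox Q'_\tau)\bigl(Y(p,\tau)\bigr).
\end{equation}
Flags do not contribute to this sum, and this has two consequences.

First, $Y^{(i)}\ox z\in\ker\sigma$ for every $i$ and every $z\in H\ox H$.
Second, only the pairs $(p_s,\tau_t)$ contribute for $Y=Y_v$. At these pairs
the factor $h_{st}^2$ cancels the denominators in (\ref{eq:Yfg}), and $Y_v$
takes its value in $E_s\ox E_t$. On $E_s$ and $E_t$ the forms $Q_{p_s}$ and
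$Q'_{\tau_t}$ equal $w_s+\varepsilon|\cdot|^2$ and $w_t+\varepsilon|\cdot|^2$.
Hence (\ref{eq:square}) gives
\begin{equation}\label{eq:block}
\bra{Y_v}\sigma\ket{Y_v}=B_\varepsilon(v),\qquad v\in F\ox F.
\end{equation}

Assume now that $\sigma=\sum_l\ket{\phi_l,\chi_l}\bra{\phi_l,\chi_l}$ is
separable. Extend the functional $\bra{\phi_l}$ from $\mathcal A$ to all
functions $S\to H$. It takes the form $a\mapsto\sum_p\alpha_l(p)(a(p))$ with
$\alpha_l:S\to V$. In the same way $\bra{\chi_l}$ gives $\gamma_l:T\to V$.
Extend $\alpha_l$ and $\gamma_l$ by zero to $\cP$ and $\cT$.

Each $\ket{\phi_l,\chi_l}$ is orthogonal to $\ker\sigma$. So
$(\alpha_l,\gamma_l)$ annihilates all the $Y^{(i)}$. By Proposition
\ref{prop:finite}, the form $X_l=X_{\alpha_l,\gamma_l}$ satisfies
(\ref{eq:witness}). On the other hand,
$X_l(v)=\langle\phi_l,\chi_l|Y_v\rangle$, and so (\ref{eq:block}) says that
$\sum_l|X_l(v)|^2=B_\varepsilon(v)$. Summing (\ref{eq:witness}) over $l$
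contradicts (\ref{eq:violate}). Hence $\sigma$ is entangled.

It remains to obtain channels. Adding a small multiple of the identity to
$\rho$ and $\rho'$ makes them positive definite and keeps $\sigma$ entangled.
The matrix $G=[{\rm Tr}\,\rho'_{ij}]$ is then real, symmetric and positive
definite. Conjugate $\rho'$ by $G^{-1/2}\ox I$ and $\rho$ by $G^{1/2}\ox I$.
This does not change $\sigma$, and it makes $\Psi$ trace preserving. Finally,
conjugate $\rho$ by $I\ox(\sum_i\rho_{ii})^{-1/2}$. This makes $\Phi$ trace
preserving and changes $\sigma$ by an invertible local operator. All the
conjugating matrices are real, so both states remain IPT.
\end{proof}

\begin{corollary}\label{cor:threshold}
We have $d_{\rm IPT}=4$ and $d_{\rm PPT}\in\{3,4\}$. For every $d\ge4$ there
are PPT maps $M_m\to M_d\to M_n$ whose composition is not entanglement
breaking.
\end{corollary}

\begin{proof}
Combine Proposition \ref{prop:qubit} with Theorems \ref{thm:qutrit} and
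\ref{thm:main}. For $d>4$, embed $\C^4$ in $\C^d$.
\end{proof}

\section{Some open problems}
\label{sec:open}

By Theorem \ref{thm:qutrit}, a counterexample with $d=3$ would need two states
that both differ from their partial transposes. Our method does not produce
one, because (\ref{eq:dichotomy}) has no analogue in the projective plane.

\textbf{Problem 1}. {\em Is $d_{\rm PPT}$ equal to three or to four?}

In our example $m=16(|S|-4)$ and $n=16(|T|-4)$. The sets $S$ and $T$ are
supplied by Lemma \ref{le:nullstellensatz}, and we have no bound on their
sizes.

\textbf{Problem 2}. {\em How small can $m$ and $n$ be when $d=4$? In
particular, is $m=n=4$ possible?}

The Schmidt number of $\rho*\rho'$ is at most $d$. Our results say that for
IPT states its largest value is one when $d\le3$ and at least two when $d=4$.

\textbf{Problem 3}. {\em Is the largest Schmidt number of $\rho*\rho'$, over
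all IPT states, equal to $d-2$ for every $d\ge3$?}

\section{Appendix}

We prove here the two algebraic facts used in Sec.~\ref{sec:construction}. The
first is a Wronskian estimate of the kind used for vanishing sums in function
fields \cite{bm86}.

\begin{lemma}\label{le:wronskian}
For $s=1,\ldots,11$ let $a_s$ be a nonzero complex linear functional on $E_s$.
Then the functionals $f\mapsto a_s(f_s)$ on $F$ span a space of dimension at
least nine.
\end{lemma}

\begin{proof}
Write $a_s(f_s)=\sum_{j=0}^2a_{sj}f^{(j)}(s)/j!$ and put
\begin{equation}
\theta_s(x)=\sum_{j=0}^2\frac{a_{sj}}{(x-s)^{j+1}}.
\end{equation}
These rational functions are nonzero and have different poles, so they are
linearly independent. In the expansion of $\theta_s$ at infinity, the
coefficient of $x^{-k-1}$ is the value of $a_s$ at the class of $x^k$. Hence a
linear relation $(c_s)$ among the given functionals yields a function
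$\sum c_s\theta_s$ which is $O(x^{-18})$ at infinity.

Suppose that there are three independent relations. They give a
three-dimensional space of such functions. Its Wronskian $\omega$ is a nonzero
rational function, defined up to a constant factor.

For each $s$, the space has a basis in which at most one function has a pole
at $s$. That pole has order at most three, so $\omega$ has a pole of order at
most five at $s$. Thus $\omega\prod_s(x-s)^5$ is a nonzero polynomial.

The space also has a basis whose orders of vanishing at infinity are distinct,
and hence at least $18$, $19$ and $20$. So $\omega=O(x^{-60})$, and the above
polynomial is $O(x^{-5})$ at infinity. This is a contradiction.
\end{proof}

The second fact is a form of Lang's Nullstellensatz \cite{lang52}.

\begin{lemma}\label{le:nullstellensatz}
Let $g,f_1,f_2,\ldots$ be complex polynomials in countably many variables. If
$g$ vanishes at every common zero of all the $f_i$, then there is an $r$ such
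that $g$ vanishes at every common zero of $f_1,\ldots,f_r$.
\end{lemma}

\begin{proof}
Suppose not, and let $t$ be a new variable. Then every finite subset of
$\{1-tg,f_1,f_2,\ldots\}$ has a common zero. So these polynomials generate a
proper ideal, which lies in a maximal ideal. Its residue field has countable
dimension over $\C$. If it contained a transcendental element $z$, then the
elements $1/(z-\lambda)$, $\lambda\in\C$, would be uncountably many linearly
independent vectors. Hence the residue field is $\C$. The images of the
variables give a common zero of all the $f_i$ at which $g\ne0$, a
contradiction.
\end{proof}

\end{document}
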